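\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\def\demo{\noindent{\bf Proof. }}
\def\CC{{\mathbb C}}
\def\pp{{\mathbb P}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\sdc}{sdc}
\def\bdc{\overline{\dc}}
\def\bsdc{\overline{\sdc}}
\def\Det{{\rm Det}}

\begin{document}

\begin{center}
{\Large\sc The price of symmetry in determinantal representations and their limits}
\footnotetext{Mathematics Subject Classification. Primary 14M12, 68Q17; Secondary 13C40, 14J70, 32S50.}
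\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generic $n\times n$ determinant is the determinant of a symmetric matrix of order $O(n^3)$ with affine linear entries. One asks whether linear order would do, at least when limits are allowed. The answer is negative: order $n^2$ is necessary. Likewise, the Pfaffian of order $2n$ is not a limit of determinants of order less than $n^2-(n-1)/2$, although its square is a determinant of order $2n$. Both facts follow from a lower bound for general forms, in terms of the codimension of the gradient ideal and the rank of the Hessian matrix off the hypersurface.
\end{abstract}

\section*{Introduction}

Let $R=\CC[x_1,\ldots,x_N]$. A {\em degeneration of order $s$} will mean a matrix
\begin{equation}\label{pencil}
A=A_0+x_1A_1+\cdots+x_NA_N,
\end{equation}
where the $A_i$ are constant $s\times s$ matrices. It is {\em symmetric} if all the $A_i$ are. Thus $A$ comes from the generic, or the generic symmetric, matrix by substituting polynomials of degree at most one for the entries.

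Every $f\in R$ is the determinant of a degeneration (Valiant \cite{Val}), and even of a symmetric one (Helton--McCullough--Vinnikov \cite{HMV}). The least possible orders are the {\em determinantal complexity} $\dc(f)$ and the {\em symmetric determinantal complexity} $\sdc(f)$. If $f$ is only required to be a coefficientwise limit of such determinants, one gets the {\em border} complexities $\bdc(f)\leq\dc(f)$ and $\bsdc(f)\leq\sdc(f)$. These are the quantities that govern containment of orbit closures in geometric complexity theory.

Write $\Det_n$ for the generic determinant of order $n$ and $\Pf_{2n}$ for the generic Pfaffian of order $2n$. Grenet, Kaltofen, Koiran and Portier \cite{GKKP} showed that $\sdc(\Det_n)=O(n^3)$, whence $\sdc(f)=O(\dc(f)^3)$ for all $f$. Similarly, $\dc(\Pf_{2n})$ is polynomially bounded, by the construction in \cite{MSV}. The opposite passages, from symmetric determinants to determinants and from determinants to Pfaffians, cost at most a factor of two. This leaves a basic question.

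\begin{quote}
{\em Are the three models equivalent up to constant factors, exactly or in the limit? In particular, is $\sdc(f)=O(\dc(f))$?}
\end{quote}

Lower bounds for determinantal complexity go back to von zur Gathen \cite{vzG}, who used the codimension of the singular locus (see also \cite{ABV}). Mignon and Ressayre \cite{MR} used the rank of the Hessian matrix at a point of the hypersurface. Landsberg, Manivel and Ressayre \cite{LMR} carried this over to limits by means of the dual variety. Much has been added recently. Sheshadri \cite{Sh1} obtained quadratic border bounds for power sums, both in the ordinary and in the symmetric model, and the border complexity of the permanent is now known to be at least cubic \cite{OAI}. We also refer to \cite{Sh2} for the boundary of the orbit closure of the determinant, to \cite{HRL} for Hessian rank loci, and to \cite{CMS} for upper bounds on symmetric representations that arise in statistics.

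To our knowledge, no superlinear lower bound was available for $\bsdc(\Det_n)$ or for $\bdc(\Pf_{2n})$. There is a reason for this. The hypersurface $V(\Det_n)$ is a reduced component of a symmetric determinantal hypersurface of order $2n+1$, and the Pfaffian behaves in the same way (Proposition~\ref{cheap}). So any argument that applies to each component of a determinantal hypersurface, as arguments with the dual or the conormal variety do, is confined to linear bounds.

We answer the question in the negative by proving that, for $n\geq 2$,
$$
\bsdc(\Det_n)\geq n^2\qquad\text{and}\qquad \bdc(\Pf_{2n})\geq n^2-\frac{n-1}{2}.
$$
We do not determine the exact growth: for $\bsdc(\Det_n)$ the exponent is left between $2$ and $3$.

The leading idea is taken from the work of Cunha, Ramos and Simis \cite{CRS} on cloned and sparse symmetric matrices. They exploit the inclusion of the gradient ideal in the ideal of cofactors, whose codimension is at most $3$ because of the symmetry. They also use that the adjugate has rank one modulo the determinant. This makes the Hessian matrix have small rank along the hypersurface, even when it has full rank elsewhere, as it does for their cloned matrix. Our point is that the two facts are linked: {\em near a point where some cofactor does not vanish, the small rank spreads off the hypersurface, up to a bounded error}.

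For an exact representation this suffices, in combination with von zur Gathen's observation (Remark~\ref{exact}). For limits it does not, since the error need not stay bounded along a sequence of matrices. We therefore convert the rank estimate into a topological statement, which does survive in the limit. The conversion uses the Morse-theoretic argument of Andreotti and Frankel \cite{AF}; refinements of that argument by the rank of a second fundamental form are familiar from the theory of varieties with small dual.

The contents are as follows.

Section~\ref{prelim} fixes the notation and states the results quoted from the literature.

Section~\ref{corankone} concerns a single degeneration. Its first part writes a logarithmic gradient in terms of a matrix of rank one built from the cofactors. Its second part deduces that, inside a ball where the cofactors have no common zero, the complement of the hypersurface has small homotopy dimension.

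Section~\ref{limits} passes to limits. We show that the common zeros of the cofactors leave every ball when the gradient ideal of the limit has large codimension. We also show that a Hessian of large rank produces homology of large degree in the complement. The general lower bound follows.

Section~\ref{classical} applies this to the determinant and the Pfaffian. One consequence is that passing to a simple factor can raise the border complexity quadratically.

The principal statements are Theorem~\ref{homotopy}, Theorem~\ref{main} and Theorem~\ref{gap}. The ground field is $\CC$, and homology has complex coefficients.

\section{Notation and quoted results}\label{prelim}

Let $f\in R$ be a form of degree $d\geq 2$. Its {\em gradient ideal} $J_f$ is generated by its partial derivatives. We write $H(f)$ for its Hessian matrix and $\rho(f)$ for the rank of $H(f)$ at a general point of $\CC^N$. If $\rho(f)=N$, then the {\em polar map} $\pp^{N-1}\dashrightarrow\pp^{N-1}$, given by the partial derivatives, is dominant.

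The limits of determinants of (symmetric) degenerations of order $s$ form a closed subset of the space of polynomials of degree at most $s$. Hence $\bdc$ and $\bsdc$ do not increase under affine linear substitutions, multiplication by scalars, or limits.

We treat the symmetric case and the general case together, by means of two numbers:
\begin{equation}\label{cw}
(c,w):=\left\{
\begin{array}{ll}
(3,\,s) & \text{in the symmetric case,}\\
(4,\,2s-1) & \text{in the general case.}
\end{array}\right.
\end{equation}
In the relevant space of $s\times s$ matrices ($s\geq 2$), those of corank at least $2$ form an irreducible variety of codimension $c$. Those of rank $1$ form a complex manifold of dimension $w$.

Three theorems will be quoted.

\begin{enumerate}
\item[(M)] \cite[Theorem 3.5]{Mil} Let $\varphi$ be a smooth real function on a manifold, with no degenerate critical points and with all sets $\{\varphi\leq t\}$ compact. Then the manifold has the homotopy type of a CW complex with one cell of dimension $j$ for each critical point of index $j$.

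\item[(G)] \cite[Theorem 1]{Gro} Every complex cohomology class of a smooth affine variety over $\CC$ is represented by a closed algebraic differential form.

\item[(DP)] \cite[Theorem 1]{DP} Let $g$ be a nonconstant form on $\pp^m$, let $U=\pp^m\setminus V(g)$, and let $L$ be a general hyperplane. Up to homotopy, $U$ is obtained from $U\cap L$ by attaching cells of dimension $m$. Their number is the degree of the polar map of $g$.
\end{enumerate}

\section{Degenerations of corank at most one}\label{corankone}

In this section $A$ is a degeneration of order $s\geq 2$ as in (\ref{pencil}), with $F:=\det A\neq 0$. The ideal generated by its cofactors is denoted by $I_{s-1}(A)$.

\subsection{The cofactors off the hypersurface}

\begin{Lemma}\label{rankone}
Let $a,b\in\CC^s$, with $a=b$ in the symmetric case, and assume that the polynomial $u:=a^t\adj(A)\,b$ is nonzero. One has:
\begin{enumerate}
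\item[{\rm (i)}] The partial derivatives of $F$ belong to $I_{s-1}(A)$.
\item[{\rm (ii)}] On the open set $Fu\neq 0$,
$$
\frac{\partial}{\partial x_i}\log\frac{F}{u}=\tr(A_iT),\qquad\text{where}\quad T:=\frac{\adj(A)\,b\,a^t\adj(A)}{Fu}.
$$
The matrix $T$ has rank one, and it is symmetric in the symmetric case.
\item[{\rm (iii)}] At every point of this open set, the Hessian matrix of $\log(F/u)$ has rank at most $w$.
\end{enumerate}
\end{Lemma}
\demo
(i) By the chain rule, $\partial F/\partial x_i=\tr(\adj(A)A_i)$; compare \cite[Proposition 2.1]{CRS}.

(ii) By the cofactor identity, $M:=A^{-1}=\adj(A)/F$, so $u/F=a^tMb$. Since $\partial M/\partial x_i=-MA_iM$, we get
$$
\frac{\partial}{\partial x_i}\log\frac Fu=\frac{a^tMA_iMb}{a^tMb}=\tr\left(A_i\,\frac{(Mb)(a^tM)}{a^tMb}\right).
$$
The last fraction is $T$. The vectors $Mb$ and $a^tM$ are nonzero, and in the symmetric case they are transposes of each other.

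(iii) By (ii), the gradient map of $\log(F/u)$ is the composite of the holomorphic map $x\mapsto T(x)$ and a linear map. The first of these takes values in a manifold of dimension $w$. So the Jacobian matrix of the composite has rank at most $w$.
\qed

\begin{Remark}\rm
At a point of $V(F)$ where $u\neq0$, the adjugate has rank one, and therefore $FT=\adj(A)$. Thus (ii) extends to the ambient space the description of the Gauss map used in \cite[Section 4]{CRS}. The price is the term $\log u$, which is harmless wherever $u$ does not vanish.
\end{Remark}

\subsection{The homotopy dimension of the complement}

\begin{Theorem}\label{homotopy}
Let $B\subset\CC^N$ be an open Euclidean ball centered at the origin. Suppose that $A(x)$ has corank at most one for every $x$ in the closure $\overline B$. Then $B\setminus V(F)$ has the homotopy type of a CW complex of dimension at most $w$. In particular, $H_k(B\setminus V(F))=0$ for $k>w$.
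\end{Theorem}
\demo
For a real function $\psi$ on an open subset of $\CC^N=\mathbb R^{2N}$, write $D^2\psi(\xi)$ for its second derivative along the vector $\xi$. If $h$ is holomorphic and does not vanish, then
\begin{equation}\label{realpart}
D^2\log|h|\,(\xi)={\rm Re}\sum_{i,j}\frac{\partial^2\log h}{\partial x_i\partial x_j}\,\xi_i\xi_j.
\end{equation}

{\sc Claim:} There is a constant $C>0$ with the following property. For each $x\in B\setminus V(F)$ there is a real subspace $E_x\subset\CC^N$, of real codimension at most $w$, such that
$$
D^2\log|F|\,(\xi)\leq C|\xi|^2\qquad\text{at $x$, for all }\xi\in E_x.
$$

Indeed, let $p\in\overline B$. By hypothesis $\adj A(p)\neq 0$, so there are vectors $a,b$ with $a^t\adj(A(p))\,b\neq0$. In the symmetric case one can take $a=b$, because a nonzero symmetric matrix defines a nonzero quadratic form. Hence $\overline B$ is covered by finitely many compact sets $K_1,\ldots,K_l$, where each $K_j$ carries a polynomial $u_j$ as in Lemma~\ref{rankone} with no zero on $K_j$. Choose $C$ so that $D^2\log|u_j|\,(\xi)\leq C|\xi|^2$ on $K_j$, for all $j$ and $\xi$.

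Now let $x\in K_j\setminus V(F)$, and let $Q$ be the complex quadratic form defined by the Hessian matrix of $\log(F/u_j)$ at $x$. By Lemma~\ref{rankone} (iii), there are complex linear forms $z_1,\ldots,z_q$, with $q\leq w$, such that $Q=z_1^2+\cdots+z_q^2$. Put
$$
E_x:=\{{\rm Re}\,z_1=\cdots={\rm Re}\,z_q=0\}.
$$
On this subspace ${\rm Re}\,Q\leq 0$. By (\ref{realpart}), $D^2\log|F|={\rm Re}\,Q+D^2\log|u_j|$, and the claim follows.

\smallskip

Let $r$ be the radius of $B$ and set $\beta(x):=-\log(r^2-|x|^2)$. Differentiating twice gives $D^2\beta(\xi)\geq 2|\xi|^2/r^2$ on $B$. Fix $\varepsilon>0$ with $\varepsilon C<2/r^2$, and consider on $B\setminus V(F)$ the function
$$
\varphi:=\beta-\varepsilon\log|F|+\lambda,
$$
where $\lambda$ is a real linear form. By Sard's theorem, applied to the gradient of $\beta-\varepsilon\log|F|$, one can choose $\lambda$ so that $\varphi$ has no degenerate critical point.

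Each of the three summands of $\varphi$ is bounded below. The first tends to $+\infty$ at the boundary of $B$, and the second tends to $+\infty$ along $V(F)$. So the sets $\{\varphi\leq t\}$ are compact.

At any point $x$, the claim gives
$$
D^2\varphi(\xi)\geq\left(\frac{2}{r^2}-\varepsilon C\right)|\xi|^2>0\qquad\text{for }0\neq\xi\in E_x.
$$
Therefore every critical point has index at most $w$, and (M) applies.
\qed

\medskip

The constants $C$ and $\varepsilon$ depend on $A$, but the conclusion involves only the order of $A$. This is what will allow us to take limits.

\section{Limits of degenerations}\label{limits}

Throughout this section $f\in R$ is a form of degree $d\geq 2$.

\subsection{The zeros of the cofactors}

For a constant sequence, the next result is the observation of von zur Gathen \cite{vzG} and its symmetric analogue.

\begin{Proposition}\label{escape}
Let $A^{(\nu)}$, $\nu\geq1$, be degenerations of order $s$ whose determinants $f_\nu$ converge to $f$. Assume that $\codim J_f>c$, with $c$ as in {\rm (\ref{cw})}. Let $K\subset\CC^N$ be compact. Then, for all large $\nu$, the matrix $A^{(\nu)}$ has corank at most one at every point of $K$.
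\end{Proposition}
\demo
Note that $s\geq d\geq 2$. Let $Z_\nu\subset\CC^N$ be the zero set of $I_{s-1}(A^{(\nu)})$. If the assertion fails, then along a subsequence there are points $p_\nu\in Z_\nu$ converging to some point $p$.

Since $\dim V(J_f)\leq N-c-1$, a general linear surjection $\CC^N\to\CC^{N-c-1}$ has finite fibers on $V(J_f)$. Let $\Lambda$ be its kernel. Then $\dim\Lambda=c+1$, and $V(J_f)\cap(p+\Lambda)$ is finite. Choose $\delta>0$ such that no point of this finite set is at distance $\delta$ from $p$.

The set $Z_\nu\cap(p_\nu+\Lambda)$ is the inverse image of a variety of codimension $c$ under an affine linear map defined on a space of dimension $c+1$. It contains $p_\nu$, so it has an irreducible component of positive dimension through $p_\nu$. Such a component is connected and unbounded. Hence it contains a point $q_\nu$ with $|q_\nu-p_\nu|=\delta$.

Along a further subsequence, $q_\nu$ converges to a point $q\in p+\Lambda$ with $|q-p|=\delta$. By Lemma~\ref{rankone} (i), the partial derivatives of $f_\nu$ vanish at $q_\nu$. The $f_\nu$ have degree at most $s$, so their derivatives converge to those of $f$ uniformly on compact sets. Thus $q\in V(J_f)$, contrary to the choice of $\delta$.
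\qed

\subsection{The Hessian and the homology of the complement}

\begin{Definition}\rm
Let $\tau(f)$ be the largest integer $k$ for which some linear subspace $W\subset\CC^N$ of dimension $k$ satisfies $H_k(W\setminus V(f))\neq0$.
\end{Definition}

A line not contained in $V(f)$ shows that $\tau(f)\geq 1$.

\begin{Proposition}\label{tau}
One has $\tau(f)\geq\rho(f)-1$.
\end{Proposition}
\demo
Put $\rho=\rho(f)$; we may assume that $\rho\geq3$. Take a point $p$ with $f(p)\neq0$ at which $H(f)$ has rank $\rho$. By Euler's formula,
$$
p^tH(f)(p)\,p=d(d-1)f(p)\neq0.
$$
So $p$ is not in the kernel of $H(f)(p)$, and this kernel has a complement $W$ containing $p$. The bilinear form $H(f)(p)$ is nondegenerate on $W$. Hence the polar map of $f|_W$ is dominant, and it has positive degree.

Let $U=\pp(W)\setminus V(f)$, and let $L\subset\pp(W)$ be a general hyperplane. By (DP), the middle term of the exact sequence
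$$
H_{\rho-1}(U)\longrightarrow H_{\rho-1}(U,U\cap L)\longrightarrow H_{\rho-2}(U\cap L)
$$
is nonzero. So one of the outer terms is nonzero. In either case we obtain a subspace $W'$, of dimension $k\in\{\rho-1,\rho\}$, such that $U':=\pp(W')\setminus V(f)$ has $H^{k-1}(U')\neq 0$.

Now $W'\setminus V(f)$ is a principal $\CC^*$-bundle over $U'$. Its Gysin sequence contains
$$
H^k(W'\setminus V(f))\longrightarrow H^{k-1}(U')\longrightarrow H^{k+1}(U').
$$
The last group vanishes, because $U'$ is smooth and affine of dimension $k-1$ (see \cite{AF}). Therefore the first group is nonzero, and $\tau(f)\geq k$.
\qed

\subsection{The lower bound}

\begin{Theorem}\label{main}
Let $f$ be a form of degree at least $2$. One has:
\begin{enumerate}
\item[{\rm (i)}] If $\codim J_f\geq4$, then $\bsdc(f)\geq\tau(f)\geq\rho(f)-1$.
\item[{\rm (ii)}] If $\codim J_f\geq5$, then $\bdc(f)\geq(\tau(f)+1)/2\geq\rho(f)/2$.
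\end{enumerate}
\end{Theorem}
\demo
Let $f=\lim f_\nu$, where $f_\nu=\det A^{(\nu)}$ and the $A^{(\nu)}$ are degenerations of order $s$, symmetric in case (i). In both cases the hypothesis reads $\codim J_f>c$. By (\ref{cw}) and Proposition~\ref{tau}, it suffices to prove that $k:=\tau(f)$ is at most $w$.

Choose a subspace $W$ of dimension $k$ with $H_k(W\setminus V(f))\neq0$, and linear coordinates $y_1,\ldots,y_k$ on it. The variety $W\setminus V(f)$ is smooth and affine. By (G) and the duality between homology and cohomology, there are a smooth singular $k$-cycle $\gamma$ in $W\setminus V(f)$, a polynomial $P$ and an integer $e\geq 0$ such that
$$
\int_\gamma\frac{P\,dy_1\wedge\cdots\wedge dy_k}{f^{\,e}}\neq0.
$$
The support of $\gamma$ is compact. Let $B\subset W$ be an open ball, centered at the origin, that contains it.

On the support of $\gamma$, the $f_\nu$ converge uniformly to the nowhere vanishing function $f$. So for large $\nu$ the cycle $\gamma$ lies in $B\setminus V(f_\nu)$, and
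$$
\int_\gamma\frac{P\,dy_1\wedge\cdots\wedge dy_k}{f_\nu^{\,e}}\neq0.
$$
The integrand is a holomorphic form of top degree on $B\setminus V(f_\nu)$, hence it is closed. By Stokes' theorem $\gamma$ is not a boundary there, so that
\begin{equation}\label{persist}
H_k(B\setminus V(f_\nu))\neq0\qquad\text{for all large }\nu.
\end{equation}

On the other hand, Proposition~\ref{escape} shows that $A^{(\nu)}$ has corank at most one on $\overline B$ for large $\nu$. The restriction of $A^{(\nu)}$ to $W$ is a degeneration of the same order and kind, with nonzero determinant. Applying Theorem~\ref{homotopy} to it and comparing with (\ref{persist}), we conclude that $k\leq w$.
\qed

\medskip

The bound of \cite{MR,LMR} is half the rank of $H(f)$ at a general point of $V(f)$. Item (ii) says that, when the singular locus is small enough, one may use a general point of the ambient space instead.

\begin{Example}\rm
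The inequality $\bdc(f)\geq(\tau(f)+1)/2$ can be sharp. Let $f=x_1y_1+\cdots+x_my_m$ with $m\geq3$, so that $\codim J_f=2m\geq 6$. The map $f:\CC^{2m}\setminus V(f)\to\CC^*$ is a fibration whose fiber retracts to the sphere $S^{2m-1}$. Its monodromy is the antipodal map, which preserves the orientation of this sphere. By the Wang sequence, $\tau(f)=2m$, and so $\bdc(f)\geq m+1$. Bordering the identity matrix of order $m$ with the row $(-x_i)$ and the column $(y_i)$, with a zero in the corner, shows that equality holds.
\end{Example}

\begin{Remark}\label{exact}\rm
For exact representations there is a shorter argument. It combines the ideas of \cite{vzG} and \cite{MR}, and we make no claim of novelty for it. Let $f=\det A$ with $\codim J_f>c$. By Proposition~\ref{escape}, one can choose $u$ as in Lemma~\ref{rankone} with $u(0)\neq0$. The lowest term of $g=f/u$ at the origin is a nonzero multiple of $f$, so the Hessian matrix of $g$ has generic rank at least $\rho(f)$. By Lemma~\ref{rankone} (ii), the gradient of $g$ is a linear function of the matrix $gT$. This matrix has rank one and satisfies $a^t(gT)b=1$, so it moves in a manifold of dimension $w-1$. Hence $\rho(f)\leq w-1$.

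This argument does not extend to a sequence $A^{(\nu)}$, because nothing keeps the zeros of the corresponding polynomials $u_\nu$ away from the origin.
\end{Remark}

\section{The determinant and the Pfaffian}\label{classical}

\subsection{The quadratic gaps}

\begin{Theorem}\label{gap}
Let $n\geq2$. One has:
\begin{enumerate}
\item[{\rm (i)}] $\bsdc(\Det_n)\geq n^2$, whereas $\dc(\Det_n)=n$.
\item[{\rm (ii)}] $\bdc(\Pf_{2n})\geq n^2-(n-1)/2$ and $\bsdc(\Pf_{2n})\geq2n^2-n$.
\item[{\rm (iii)}] Let $4\leq N\leq n^2$, and let $f$ be the determinant of a general $n\times n$ matrix of linear forms in $N$ variables. Then $\bsdc(f)\geq N-1$.
\end{enumerate}
\end{Theorem}
\demo
(i) The gradient ideal of $\Det_n$ is generated by the submaximal minors, so it has codimension $4$. The complement of $V(\Det_n)$ is ${\rm GL}_n(\CC)$. It retracts to the unitary group ${\rm U}(n)$, a closed orientable manifold of dimension $n^2$. Hence $\tau(\Det_n)=n^2$, and Theorem~\ref{main} (i) applies.

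(ii) The partial derivatives of $\Pf_{2n}$ are, up to sign, the Pfaffians of order $2n-2$. Their common zeros are the skew-symmetric matrices of corank at least $4$, which have codimension $6$.

The complement of $V(\Pf_{2n})$ is ${\rm GL}_{2n}(\CC)/{\rm Sp}_{2n}(\CC)$. Passing to maximal compact subgroups, it is homotopy equivalent to ${\rm U}(2n)/{\rm Sp}(n)$. This is a closed manifold of dimension $4n^2-n(2n+1)=2n^2-n$, and it is orientable because ${\rm Sp}(n)$ is connected. Since $2n^2-n$ is also the number of variables, $\tau(\Pf_{2n})=2n^2-n$. Now apply both items of Theorem~\ref{main}.

(iii) Here $f$ is the restriction of $\Det_n$ to a general subspace $W$ of dimension $N$. By Bertini's theorem, $V(J_f)$ is the intersection of $W$ with the locus of corank at least $2$, and it has codimension $4$ in $W$.

The Hessian form of $\Det_n$ at the identity matrix $I$ is
$$
(X,Y)\mapsto\tr X\tr Y-\tr XY.
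$$
It is nondegenerate, and its value at $(I,I)$ is $n^2-n\neq0$. So it is nondegenerate on some subspace of dimension $N$ containing $I$. Since the non-vanishing of the Hessian determinant is an open condition on $W$, we get $\rho(f)=N$. Apply Theorem~\ref{main} (i).
\qed

\medskip

In the language of orbit closures, (i) says the following. If $n\leq s<n^2$, then the padded form $x_0^{s-n}\Det_n$ is not a limit of determinants of symmetric $s\times s$ matrices of linear forms. To see this, set $x_0=1$ and set any further variables equal to zero.

\subsection{Multiples and factors}

The forms in Theorem~\ref{gap} have multiples of linear complexity. For the squares this is classical: $\Pf_{2n}^2$ is a determinant of order $2n$, and $\Det_n^2$ is, up to sign, a symmetric determinant of order $2n$. There are reduced multiples as well.

\begin{Proposition}\label{cheap}
Let $n\geq2$. Let $\Det_{n-1}$ and $\Pf_{2n-2}$ be taken on the upper left submatrices of the generic matrices defining $\Det_n$ and $\Pf_{2n}$. Then
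$$
\sdc(\Det_n\cdot\Det_{n-1})\leq2n+1\qquad\text{and}\qquad\dc(\Pf_{2n}\cdot\Pf_{2n-2})\leq2n-1.
$$
\end{Proposition}
\demo
Let $Y$ be an $n\times(n+1)$ matrix, and let $\mu$ be the column of its signed maximal minors, so that $Y\mu=0$. For a symmetric matrix $S$ of order $n+1$ one has
$$
\det\begin{pmatrix}0&Y\\ Y^t&S\end{pmatrix}=(-1)^n\mu^tS\mu.
$$
This is clear for $Y=(I_n\,|\,0)$. The case where $Y$ has rank $n$ follows by acting with ${\rm GL}_n\times{\rm SL}_{n+1}$, and the general case follows by continuity.

Take $Y=(X\,|\,e_n)$, where $X$ is generic and $e_n$ is the last standard basis vector. Then $\mu_{n+1}=\pm\Det_n$ and $\mu_n=\pm\Det_{n-1}$. Let $S$ have the entry $\pm1/2$ in the slots $(n,n+1)$ and $(n+1,n)$, and zeros elsewhere. With the right choice of sign, this gives the first bound.

For the second, recall that the adjugate of a skew-symmetric matrix of even order is its Pfaffian times the matrix of its signed submaximal Pfaffians. So the cofactor in the slot $(2n-1,2n)$ is $\pm\Pf_{2n}\cdot\Pf_{2n-2}$.
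\qed

\medskip

Factors of polynomials of small complexity are known to have polynomially bounded complexity in several models; see \cite{Bur} for approximate circuits and \cite{ST} for branching programs. Item (i) below shows that no such bound for $\bdc$ or $\bsdc$ can have an exponent smaller than $2$. Item (ii) restricts the multiples of $\Det_n$ that can be cheap.

\begin{Corollary}\label{factors}
Let $n\geq2$.
\begin{enumerate}
\item[{\rm (i)}] Some determinant of order $2n-1$ has a simple factor $f$ with $\bdc(f)\geq n^2-(n-1)/2$. Some symmetric determinant of order $2n+1$ has a simple factor $f$ with $\bsdc(f)\geq n^2$.
\item[{\rm (ii)}] Let $h$ be a polynomial on the space of $n\times n$ matrices that does not vanish at some matrix of corank $r\geq2$. Then $\bsdc(h\cdot\Det_n)\geq r^2$.
\end{enumerate}
\end{Corollary}
\demo
(i) Combine Theorem~\ref{gap} and Proposition~\ref{cheap}.

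(ii) After multiplying on both sides by invertible matrices, we may assume that $h$ does not vanish at $X_0=0_r\oplus I_{n-r}$. Let $Y$ be generic of order $r$, and substitute $X=\varepsilon Y\oplus I_{n-r}$. As $\varepsilon\to0$, the polynomial $\varepsilon^{-r}h(X)\det X$ tends to $h(X_0)\det Y$. Hence $\bsdc(h\cdot\Det_n)\geq\bsdc(\Det_r)\geq r^2$.
\qed

\medskip

We close by showing that Lemma~\ref{rankone} is essentially sharp for the determinant. A lower bound beyond $n^2+O(n)$ will thus need more than the rank of the Hessian matrix of $F/u$.

\begin{Proposition}
There is a symmetric degeneration $A$ of order $n^2+n-1$ such that $\Det_n$ is the quotient of $\det A$ by a nonzero principal cofactor of $A$.
\end{Proposition}
\demo
Say that a rational function has {\em size $m$} if it is a Schur complement $\alpha-\beta^tD^{-1}\gamma$. Here $D$ has order $m$ and nonzero determinant, and all entries of $\alpha,\beta,\gamma,D$ are affine linear. If $g_1$ and $g_2$ have sizes $m_1$ and $m_2$, then $g_1g_2$ has size $m_1+m_2+1$. Indeed, eliminating $D_1$ and $D_2$ from
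$$
\begin{pmatrix}
0&\alpha_1&\beta_1^t&0\\
\alpha_2&-1&0&\beta_2^t\\
0&\gamma_1&D_1&0\\
\gamma_2&0&0&D_2
\end{pmatrix}
\qquad\text{leaves}\qquad
\begin{pmatrix}0&g_1\\ g_2&-1\end{pmatrix},
$$
whose Schur complement is $g_1g_2$.

Put $\Det_0=1$. The ratio $\Det_k/\Det_{k-1}$ of consecutive leading principal minors has size $k-1$. Multiplying these ratios, one finds that $\Det_n$ has size $m=\binom n2+n-1$, say $\Det_n=\alpha-\beta^tD^{-1}\gamma$. The symmetric matrix
$$
A=\begin{pmatrix}
\alpha&\beta^t&\gamma^t/2\\
\beta&0&D^t\\
\gamma/2&D&0
\end{pmatrix}
$$
has the same Schur complement with respect to its lower right block of order $2m$. Its order is $2m+1=n^2+n-1$.
\qed

\end{document}
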